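# A square-root law for random access in linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Columns of a rank-$k$ generator matrix are drawn at random until the requested information symbols can be decoded. For one requested symbol, the general lower bound on the expected number of draws was about $k/2$, and the best codes need about $0.7869k$. The bound $\pi k/4\approx0.7854k$ was known only for symmetric ensembles of bounded column weight. We prove it for every linear code over every field, which determines the optimal constant to within $0.2\%$. We also show that this constant is strictly larger than $\pi/4$. For two requested symbols we determine the optimal constant exactly: it is $2\big(\int_0^1\sqrt{-x\ln(1-x)}\,dx\big)^2\approx0.9603$.

## 1. Introduction

Let $\mathbb F$ be a field and let $G\in\mathbb F^{k\times n}$ have rank $k$. Columns of $G$ are drawn uniformly with replacement. For a vector $v$, let $T_v$ be the expected number of draws until $v$ lies in the span of the drawn columns. For $I\subseteq[k]$, let $T_I$ be the expected number of draws until the span contains every standard basis vector $e_i$ with $i\in I$. Write $T^{(m)}_{\max}(G)$ and $T^{(m)}_{\rm avg}(G)$ for the maximum and the average of $T_I$ over all $I$ of size $m$.

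The *random access problem* of DNA storage, posed by Bar-Lev, Sabary, Gabrys and Yaakobi [2], asks how small $T^{(1)}_{\max}$ can be. Uncoded storage gives $k$. Gruica, Petrillo and Zullo [7] posed the problem for general $m$.

### Previous results

**Lower bounds for all codes.** With $H_j$ the harmonic numbers, [2] proves
$$T^{(1)}_{\max}\ge\frac{k+1}2,\qquad T^{(1)}_{\max}\ge n-\frac{n(n-k)}k(H_n-H_{n-k}).\tag{1}$$
Wang and Yaakobi [3] obtained a refinement that is tight for $n=k+1$. For unrestricted length, I know of no earlier general bound with leading constant above $1/2$.

**Constructions.** Boruchovsky et al. [4] solved the case $k=2$ and reached $(\pi^2/12+o(1))k$. Hofmeister, Bitar and Yaakobi [5] reached $(c_{\rm LT}+o(1))k$, where $c_{\rm LT}\approx0.7869$, using binary LT codes with peeling decoding.

**Lower bounds for special codes.** The asymptotic bound $\pi/4$ was proved in [5] for binary fully symmetric matrices of bounded column weight under peeling. Bar-Lev, Elishco and Gabrys [6] extended it to optimal decoding, for ensembles with uniformly random supports, independent coefficients and bounded column weight. These results leave open whether some other linear code beats $\pi/4$.

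**Several symbols.** In [7] the singleton bounds are extended by order statistics. For pairs, the analogue of $(k+1)/2$ is $2(k+1)/3$. For two complementary files of sizes $\ell_1,\ell_2$, not both $1$, Bar-Lev [8] conjectured $\ell_1/T_{I_1}+\ell_2/T_{I_2}\le1$. She proved this when no column mixes the files, and raised the case of many files. Further work on the two-file trade-off is cited in [6]. I have not seen it and make no claim about that conjecture itself.

### New results

Throughout, $L(x)=-\ln(1-x)$. Infima over $G$ range over all lengths $n$.

**Theorem A (one symbol).** There is an absolute constant $\varepsilon_0>0$ such that, for all $\mathbb F$, $k$, $n$ and $G$,
$$T^{(1)}_{\max}(G)\ge T^{(1)}_{\rm avg}(G)\ge\Big(\frac\pi4+\varepsilon_0\Big)k .$$
For every field, $\lim_{k\to\infty}\inf_G T^{(1)}_{\max}(G)/k$ exists and lies in $(\pi/4,\,c_{\rm LT}]$.

So the codes of [5] are asymptotically within $0.2\%$ of optimal among all linear codes. I do not determine the limit exactly, and $\varepsilon_0$ is not explicit. For pairs the answer is exact.

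**Theorem B (two symbols).** Let $J=\int_0^1\sqrt{2xL(x)}\,dx$. For every field,
$$\lim_{k\to\infty}\inf_G\frac{T^{(2)}_{\max}(G)}k=\lim_{k\to\infty}\inf_G\frac{T^{(2)}_{\rm avg}(G)}k=J^2\approx0.9603 .$$

**Theorem C (files).** Let $I_1,\dots,I_f\subseteq[k]$ be disjoint, of sizes $\ell_1,\dots,\ell_f\ge1$. Put $\kappa_\ell=\big(\Gamma(\ell+\frac12)/\Gamma(\ell)\big)^2$. For every $G$,
$$\sum_{j=1}^f\frac{\ell_j-1/4}{T_{I_j}}<\sum_{j=1}^f\frac{\kappa_{\ell_j}}{T_{I_j}}\le1 .$$
If $1/4$ is replaced by any constant below $3/(4\pi)\approx0.2387$, the first sum exceeds $1$ for some code.

The lower bounds rest on one inequality. Let $\mathbb K\supseteq\mathbb F$ be a field and let $\nu$ be a finitely supported probability distribution on $\mathbb K^k$, viewed as a distribution of requests. Choose $v\sim\nu$. Independently, let samples from $\nu$ arrive at the times of a rate-one Poisson process. Let $\sigma_\nu$ be the first time at which $v$ lies in their span.

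**Theorem D (square-root law).** For every $G$ and $\nu$, with spans taken over $\mathbb K$,
$$\sum_v\nu(v)\,T_v\ \ge\ \big(\mathbb E\sqrt{\sigma_\nu}\big)^2 .$$

Section 6 also improves the second bound in (1), asymptotically, at every fixed rate below one.

### Method and credit

Our use of ranks resembles that of Bertuzzo, Ravagnani and Yaakobi [1], who study full recovery. They express the expected number of draws through the ranks of column subsets. These ranks do not change under field extension and are recorded by the extended weight enumerator $\mathcal W_{\mathcal C}(X,Y,U)$ of the code.

Random access times depend on $G$ and not only on the code, so this invariant cannot determine them. We show that it still bounds them. The part we need is
$$r(t)=k-\partial_U\mathcal W_{\mathcal C}(1,e^{-t/n},U)\big|_{U=1},$$
the expected rank of a Poisson($t$) number of draws. We compare it with the same function for a second code made of the requests, if necessary over an extension field.

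The comparison uses a concavity theorem of Dughmi, Roughgarden and Yan [9] from auction theory. Its tangent inequality at a basis also appears, for a different problem, in [10, Lemma 13]. Adding random singleton columns is a device used in [6]. The square-root optimization parallels the Cauchy–Schwarz step of [5].

## 2. The expected rank

Let $\lambda$ be a finitely supported finite measure on $\mathbb K^k$. Form a random set $S$ containing each $v$ independently with probability $1-e^{-\lambda(v)}$. Let $W(\lambda)$ be the span of $S$, and put $R(\lambda)=\mathbb E\dim W(\lambda)$.

Let $\mu$ be the distribution of a random column of $G$, and let draws occur at the times of a rate-one Poisson process. The span at time $t$ has the law of $W(t\mu)$. The gaps between draws have mean one and are independent of the columns drawn, so
$$T_v=\int_0^\infty\Pr[v\notin W(t\mu)]\,dt,\tag{2}$$
and likewise for $T_I$.

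Ranks do not change under field extension, so neither does $T_I$. By (2) and dominated convergence, $T_I$ is continuous in $\mu$ among distributions with a given finite spanning support. Constructions may therefore use real column probabilities.

**Lemma 1** ([9])**.** On measures supported in a fixed finite set, $R$ is smooth and concave, and $\partial R/\partial\lambda(v)=\Pr[v\notin W(\lambda)]$.

*Proof.* For any set function $g$,
$$\frac{\partial}{\partial\lambda(v)}\mathbb E\,g(S)=\mathbb E\,[g(S\cup\{v\})-g(S)].$$
Taking $g$ to be the rank gives the first derivative. Applying the identity twice shows that the $(u,v)$ entry of the Hessian is the expectation of
$$g(S\cup\{u,v\})-g(S\cup\{u\})-g(S\cup\{v\})+g(S).$$
This equals $-1$ if $u$ and $v$ are nonzero and proportional modulo $W(\lambda)$, and $0$ otherwise, including when $u=v$. Proportionality partitions the vectors outside $W(\lambda)$ into classes $B$. The quadratic form of the Hessian is therefore $a\mapsto-\mathbb E\sum_B(\sum_{v\in B}a_v)^2\le0$. ∎

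Put
$$r(t)=R(t\mu),\qquad c(t)=r(t)-t\,r'(t).$$

**Lemma 2.** For all $t>0$ and all $\lambda$,
$$R(\lambda)\le c(t)+\sum_v\lambda(v)\Pr[v\notin W(t\mu)].\tag{3}$$
Moreover $0\le c(t)\le k$, and
$$\int_t^\infty\frac{c(u)}{u^2}\,du=\frac{r(t)}t,\qquad\int_0^\infty\frac{c(u)}{u^2}\,du\le1.\tag{4}$$

*Proof.* Inequality (3) says that $R$ lies below its tangent plane at $t\mu$. Taking $\lambda=0$ gives $c\ge0$, and clearly $c\le r\le k$. Finally, $(r(t)/t)'=-c(t)/t^2$ and $0\le r(t)\le\min(t,k)$, which gives (4). ∎

## 3. The square-root law and the bound $\pi/4$

**Proof of Theorem D.** Write $\sigma=\sigma_\nu$ and $b=\mathbb E\sqrt\sigma$. Then $b$ is finite, since $\sigma$ is at most the first arrival time of $v$ itself. We may assume $b>0$.

By Lemma 1, $\frac d{ds}R(s\nu)=\Pr[\sigma>s]$. Hence $R(s\nu)=\mathbb E\min(s,\sigma)$. Apply (3) with $\lambda=(t/b)^2\nu$ and divide by $(t/b)^2$:
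$$\sum_v\nu(v)\Pr[v\notin W(t\mu)]\ \ge\ \mathbb E\min\Big(1,\frac{b^2\sigma}{t^2}\Big)-b^2\,\frac{c(t)}{t^2}.$$
Integrate over $t>0$, using (2), (4) and $\int_0^\infty\min(1,A^2/t^2)\,dt=2A$ for $A\ge0$. This gives
$$\sum_v\nu(v)T_v\ge2b\,\mathbb E\sqrt\sigma-b^2=b^2.\qquad∎$$

If $\nu$ is uniform on $e_1,\dots,e_k$, then $\sigma_\nu$ is exponential with mean $k$. So every $G$ satisfies
$$T^{(1)}_{\rm avg}(G)\ge k\,\Gamma(3/2)^2=\frac\pi4\,k.\tag{5}$$

**Proof of the inequalities in Theorem C.** Take an infinite field $\mathbb K\supseteq\mathbb F$ and a large integer $N$. In the coordinate subspace $\mathbb K^{I_j}$ choose a family of $N$ vectors, any $\ell_j$ of which are independent. Given positive $p_j$ with sum $1$, let $\nu$ give mass $p_j/N$ to each vector of family $j$. Each such vector $v$ has $T_v\le T_{I_j}$.

Suppose the request $v$ belongs to family $j$. With probability $(1-1/N)^{\ell_j}$, none of the first $\ell_j$ samples from that family equals $v$. This event is independent of the arrival times of the family. On it, $\sigma_\nu$ is at least the $\ell_j$-th of those times, which is a Gamma($\ell_j$) variable divided by $p_j$.

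The square root of a Gamma($\ell$) variable has mean $\sqrt{\kappa_\ell}$. Applying Theorem D and letting $N\to\infty$ gives
$$\sum_jp_jT_{I_j}\ge\Big(\sum_j\sqrt{p_j\kappa_{\ell_j}}\Big)^2 .$$
Choose $p_j$ proportional to $\kappa_{\ell_j}/T_{I_j}^2$. With $A=\sum_j\kappa_{\ell_j}/T_{I_j}$, the inequality becomes $A\ge A^2$, so $A\le1$.

The remaining bound $\kappa_\ell>\ell-\frac14$ is classical. It follows from $\kappa_\ell/\ell\to1$ and
$$\frac{\kappa_{\ell+1}}{\kappa_\ell}=\frac{(\ell+1/2)^2}{\ell^2}<\frac{\ell+3/4}{\ell-1/4}.\qquad∎$$

The last assertion of Theorem C is proved in Section 5.

## 4. The optimal constant exceeds $\pi/4$

We now prove Theorem A. The plan is to show that near-equality in (5) forces a particular limiting rank function, and that this function violates inclusion–exclusion.

Suppose no $\varepsilon_0$ exists. By (5), there are matrices $G_j$, of any dimensions and over any fields, with $T^{(1)}_{\rm avg}(G_j)/k\to\pi/4$. We suppress the dependence of $k$ and $\mu$ on $j$. Let $\chi$ be the measure with mass one at each $e_i$, and put
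$$F_j(t,s)=\frac1kR(tk\mu+s\chi)\qquad(t,s\ge0).$$
Each $F_j$ is concave, has partial derivatives in $[0,1]$, and satisfies $F_j(0,s)=1-e^{-s}$. After passing to a subsequence, $F_j$ converges locally uniformly to a concave function $F$.

Put $b=\sqrt\pi/2$. For $0<x<1$ define
$$t_x=b\sqrt{L(x)},\qquad\phi(x)=x-(1-x)L(x),\qquad\Lambda(x)=\frac1b\int_0^x\sqrt{L(y)}\,dy .$$
Then $\phi'=L$ and $\Lambda(1)=1$. The tangent to $1-e^{-s}$ at $s=L(x)$ is the line $\phi(x)+(1-x)s$.

**Step 1: for each $x\in(0,1)$,**
$$F(t,L(x))=x+t\,(1-\Lambda(x))+o(t)\qquad(t\downarrow0).\tag{6}$$

Let $u_j(t)=\partial_sF_j(t,0)$ and $c_j(t)=F_j(t,0)-t\,\partial_tF_j(t,0)$. Both lie in $[0,1]$. By (3), the line $s\mapsto c_j(t)+s\,u_j(t)$ lies above $1-e^{-s}$ for $s\ge0$. Let $D_j(t)\ge0$ be the gap at $s=(t/b)^2$.

We have $\int_0^\infty(1-e^{-(t/b)^2})(b/t)^2\,dt=2b^2$. Together with (2) and (4), this gives
$$\int_0^\infty D_j(t)\,\frac{b^2}{t^2}\,dt\le b^2+\frac{T^{(1)}_{\rm avg}(G_j)}k-2b^2\longrightarrow0 .$$
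Along a further subsequence, $D_j\to0$ almost everywhere. If $D_j(t_x)\to0$, every limit of these lines lies above $1-e^{-s}$ and touches it at $L(x)>0$, so it is the tangent there. Thus, for almost every $x$,
$$u_j(t_x)\to1-x,\qquad c_j(t_x)\to\phi(x).$$

By (4), dominated convergence and integration by parts, for every $x$,
$$\frac{F(t_x,0)}{t_x}=\int_{t_x}^\infty\frac{\phi(1-e^{-(t/b)^2})}{t^2}\,dt=\frac{\phi(x)}{t_x}+\int_x^1\frac{L(y)}{t_y}\,dy=\frac{\phi(x)}{t_x}+1-\Lambda(x).$$
It follows that $\partial_tF_j(t_x,0)\to1-\Lambda(x)$ for almost every $x$. Passing to the limit in the tangent planes of $F_j$ at $(t_x,0)$ gives
$$F(t,s)\le P_x(t,s):=\phi(x)+t(1-\Lambda(x))+s(1-x).$$
By continuity this holds for every $x\in(0,1)$. Equality holds at $(t_x,0)$ and at $(0,L(x))$. By concavity, it holds on the segment joining them.

Fix $x$. For $t>0$, the equation $t/t_y+L(x)/L(y)=1$ has a unique solution $y\in(x,1)$, and $y\to x$ as $t\downarrow0$. The point $(t,L(x))$ lies on the segment belonging to $y$. Since $P_y(0,L(x))\ge x$,
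$$x+t(1-\Lambda(y))\le P_y(t,L(x))=F(t,L(x))\le x+t(1-\Lambda(x)).$$
This proves (6).

**Step 2: for $0<x<1/3$,**
$$\Lambda(3x)\ge3\Lambda(2x)-3\Lambda(x).\tag{7}$$

Fix $j$ and $\varepsilon,\delta>0$. Place each index in $[k]$ independently into one of three disjoint sets $A_1,A_2,A_3$, each with probability $x$, or into none. Let $V_a$ be the coordinate subspace on $A_a$. Independently take $W=W(\varepsilon k\mu)$ and $v\sim\mu$. Define the events
$$E_{aa'}=\{v\in W+V_a+V_{a'}\},\qquad E=\{v\in W+V_1+V_2+V_3\}.$$
The event $E$ contains $E_{12}\cup E_{13}\cup E_{23}$. Bonferroni's inequality and symmetry give
$$\Pr[E]\ge3\Pr[E_{12}]-3\Pr[E_{12}\cap E_{13}].\tag{8}$$

By Lemma 1 and concavity in $t$,
$$\Pr[E]=1-\partial_tF_j(\varepsilon,L(3x))\le1-\frac{F_j(2\varepsilon,L(3x))-F_j(\varepsilon,L(3x))}\varepsilon,$$
$$\Pr[E_{12}]=1-\partial_tF_j(\varepsilon,L(2x))\ge1-\frac{F_j(\varepsilon,L(2x))-2x}\varepsilon .$$

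For the last term of (8), let $U=(W+V_1+V_2)\cap(W+V_1+V_3)$, so that $E_{12}\cap E_{13}=\{v\in U\}$. We have $V_1\subseteq U$. The dimension formula for an intersection gives $\dim U\le|A_1|+2\dim W$, so $\mathbb E\dim U\le k(x+2\varepsilon)$.

Draw a fresh Poisson($\delta k$) number of columns. Their span together with $V_1$ has dimension at most $\dim U$ plus the number of them outside $U$. Taking expectations gives $F_j(\delta,L(x))\le x+2\varepsilon+\delta\Pr[v\notin U]$, that is,
$$\Pr[E_{12}\cap E_{13}]\le1-\frac{F_j(\delta,L(x))-x-2\varepsilon}\delta .$$

Insert the three estimates into (8). Let $j\to\infty$, then $\varepsilon\downarrow0$, then $\delta\downarrow0$. By (6), we obtain (7).

**Step 3: contradiction.** As $x\downarrow0$, we have $\Lambda(x)\sim\frac2{3b}x^{3/2}$. So (7) implies $3\sqrt3\ge6\sqrt2-3$. The left side is less than $5.2$ and the right side exceeds $5.4$. Hence $\varepsilon_0$ exists.

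**The limit.** Fix $\mathbb F$ and let $a_k=\inf_GT^{(1)}_{\max}(G)$. Given two codes with values $\tau_1,\tau_2$, form their direct sum and sample block $i$ with probability $\tau_i/(\tau_1+\tau_2)$. The resulting value is $\tau_1+\tau_2$. Thus $(a_k)$ is subadditive, and $a_k/k$ converges by Fekete's lemma.

Peeling depends only on column supports, so the $0/1$ matrices of [5] give the upper bound $c_{\rm LT}$ over every field. This completes the proof of Theorem A. ∎

## 5. Pairs, and sharpness for files

### A construction

We use LT codes [11] with blocks in place of symbols, analysed by the standard tree method [12].

Split $k=f\ell$ coordinates into $f$ files of size $\ell$. Fix $q\ge\ell$ elements of $\mathbb F$, called labels. Fix a probability generating polynomial $\Omega(x)=\sum_{d\ge1}\Omega_dx^d$ with $\Omega_1>0$.

To generate a column, choose $d$ with probability $\Omega_d$, then a uniform set of $d$ files. In each chosen file put $(1,a,\dots,a^{\ell-1})$, with an independent uniform label $a$. Put zeros elsewhere. For $\ell=1$ this is a $0/1$ vector, and the construction works over every field.

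Let $\Phi_\ell$ be the Gamma($\ell$) distribution function and $Q_\ell$ its inverse, so that $Q_1=L$. Put
$$\eta=1-\frac{\ell-1}q,\qquad\theta(x)=\frac1\eta\,\sup_{0\le y\le x}\frac{Q_\ell(y)}{\Omega'(y)} .$$

**Lemma 3.** Let $I$ be a union of $m$ files. With $m,\ell,q,\Omega$ fixed,
$$\limsup_{f\to\infty}\frac{T_I}f\le\int_0^1\theta(x)\,mx^{m-1}\,dx .$$

*Proof.* The draws up to time $tf$ form a hypergraph on the files, in which each file lies in a Poisson($td\,\Omega_d$) number of edges of size $d$. Explore it to a fixed depth $h$ from the $m$ requested files. The expected number of files met is bounded, and the probability of meeting a file twice tends to zero. The neighbourhoods therefore converge in total variation to $m$ independent Poisson hypertrees.

In such a tree, call the files at depth $h$ unknown and work towards the root. Call a child edge of a file *usable* if all its other files are known. Call the file *known* if its usable edges carry at least $\ell$ distinct labels at that file. A known file is recoverable, because Vandermonde matrices are invertible.

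Let $x_h$ be the probability that the root is known, with $x_0=0$. This sequence is nondecreasing. The number of usable edges at the root is Poisson with mean $t\Omega'(x_{h-1})$. Until $\ell$ distinct labels have appeared, each label is new with probability at least $\eta$. Hence
$$x_h\ge\Phi_\ell\big(\eta t\,\Omega'(x_{h-1})\big).$$
The limit $x_\infty$ either equals $1$ or satisfies $Q_\ell(x_\infty)\ge\eta t\,\Omega'(x_\infty)$. In both cases $\theta(x)\ge t$ for all $x\in(x_\infty,1)$. So the limit superior of the failure probability at time $tf$ is at most
$$1-x_\infty^m\le\int_0^1\mathbf 1\{\theta(x)\ge t\}\,mx^{m-1}\,dx .$$

For every $f$, the edges of size one alone bound the failure probability by $m(1-\Phi_\ell(\eta\Omega_1t))$, which is integrable in $t$. Now integrate over $t$, using (2) and the reverse Fatou lemma. ∎

### Proof of Theorem B

**Lower bound.** Let $\nu$ be uniform on the vectors $e_i-e_j$ with $i<j$. Since $T_{\{i,j\}}\ge T_{e_i-e_j}$, Theorem D gives $T^{(2)}_{\rm avg}(G)\ge(\mathbb E\sqrt{\sigma_\nu})^2$ for every $G$.

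View samples from $\nu$ as edges on $[k]$. Over any field, $e_i-e_j$ lies in their span exactly when $i$ and $j$ are connected. At time $\alpha k$ the graph is a binomial random graph with edge probability $1-e^{-2\alpha/(k-1)}$.

Let $\zeta$ be the largest root in $[0,1)$ of $L(\zeta)=2\alpha\zeta$. By the theorem of Erdős and Rényi [13], with probability tending to one the largest component has $(\zeta+o(1))k$ vertices and the second largest has $o(k)$. Hence $\Pr[\sigma_\nu\le\alpha k]\to\zeta^2$.

Since $L(x)/x$ is increasing, this says that $\sigma_\nu/k$ converges in law to $L(X)/(2X)$, where $X$ has density $2x$ on $(0,1)$. By Fatou's lemma,
$$\liminf_{k\to\infty}\mathbb E\sqrt{\sigma_\nu/k}\ge\int_0^1\sqrt{\frac{L(x)}{2x}}\;2x\,dx=J .$$

**Upper bound.** Define
$$\Psi(x)=\frac1J\int_0^x\sqrt{2yL(y)}\,dy .$$
We claim that $\Psi$ is a probability generating function. Write
$$\frac x{L(x)}=\int_0^1(1-x)^u\,du=1-B(x).$$
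For $0<u<1$, the series $1-(1-x)^u$ has nonnegative coefficients and no constant term. The same is therefore true of $B$, and $B<1$ on $[0,1)$. Consequently
$$\Psi'(x)=\frac{\sqrt2}J\,x\,(1-B(x))^{-1/2}$$
has nonnegative coefficients. Thus $\Psi(x)=\sum_{d\ge2}\Psi_dx^d$ with $\Psi_d\ge0$, $\Psi_2>0$ and $\Psi(1)=1$.

For $D\ge2$, obtain $\Omega^{[D]}$ from $\Psi$ by moving all mass on degrees above $D$ to degree one. This mass is positive, because $\Psi'$ is unbounded. Apply Lemma 3 to $\Omega^{[D]}$ with $\ell=1$ and $m=2$, and call the resulting function $\theta_D$.

We have $(\Omega^{[D]})'(y)\ge y\,h_D(y)$, where
$$h_D(y)=\sum_{d=2}^Dd\,\Psi_d\,y^{d-2}\ge2\Psi_2 .$$
For $x<1$, the functions $h_D$ converge uniformly on $[0,x]$ to $\Psi'(y)/y$. Since $L(y)/y$ is increasing,
$$\theta_D(x)\le\frac{L(x)}{2\Psi_2x},\qquad\limsup_{D\to\infty}\theta_D(x)\le\sup_{0<y\le x}\frac{L(y)}{\Psi'(y)}=J\sqrt{\frac{L(x)}{2x}} .$$
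The reverse Fatou lemma gives $\limsup_D\int_0^1\theta_D(x)\,2x\,dx\le J^2$. All pairs have the same expectation in this construction, so $\limsup_k\inf_GT^{(2)}_{\max}(G)/k\le J^2$. ∎

For the numerical value, substitute $x=1-e^{-y}$ and expand:
$$J^2=\frac\pi2\Big(\sum_{j\ge0}(-1)^j\binom{1/2}j(j+1)^{-3/2}\Big)^2\approx0.9603 .$$

### Proof of the last assertion of Theorem C

Take $\Omega(x)=(1-\beta/2)x+(\beta/2)x^2$ with $\beta=3/\sqrt{\pi\ell}$. Then $\Omega'(x)=1+\beta(x-\frac12)$. By Stirling's bound,
$$(\ln Q_\ell)'=\frac{\Gamma(\ell)}{Q_\ell^{\,\ell}e^{-Q_\ell}}\ge\frac{\Gamma(\ell)e^\ell}{\ell^\ell}\ge\sqrt{\frac{2\pi}\ell},\qquad\text{while}\qquad(\ln\Omega')'\le\frac\beta{1-\beta/2}.$$
So $Q_\ell/\Omega'$ is increasing for large $\ell$, and then $\theta=Q_\ell/(\eta\Omega')$.

Let $Z,Z'$ be independent Gamma($\ell$) variables. They have mean and variance $\ell$. Hence $\int_0^1Q_\ell=\ell$ and $\int_0^1Q_\ell(x)(x-\frac12)^2dx=\ell/12+O(\sqrt\ell)$. By the central limit theorem and the variance bound,
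$$\int_0^1Q_\ell(x)\big(x-\tfrac12\big)\,dx=\tfrac14\,\mathbb E|Z-Z'|\sim\tfrac12\sqrt{\ell/\pi}.$$
Expanding $1/\Omega'$ to second order in $\beta$ gives
$$\int_0^1\frac{Q_\ell}{\Omega'}=\ell-\frac3{2\pi}+\frac3{4\pi}+o(1)=\ell-\frac3{4\pi}+o(1).$$

Given $a<3/(4\pi)$, choose $\ell$, then $q$, then $f$ sufficiently large. Lemma 3 with $m=1$ yields a code with $T_{I_j}<f(\ell-a)$ for all $j$. For this code, $\sum_j(\ell-a)/T_{I_j}>1$. ∎

## 6. Codes of a given rate

At high rates, the second bound in (1) exceeds $\pi k/4$. Lemma 2 improves it there too. Let $\gamma$ be Euler's constant.

**Proposition 4.** With $\rho=k/n$, every $G$ satisfies
$$T^{(1)}_{\rm avg}(G)\ge k\exp\Big(\gamma+\int_0^1\ln\frac{L(\rho x)}\rho\,dx\Big).$$

*Proof.* Let $X$ be uniform on $(0,1)$ and put $Y=nL(\rho X)$. The rank is at most the number of distinct column indices drawn, so
$$r(t)\le\min\big(k,\;n(1-e^{-t/n})\big)=k\Pr[Y\le t].$$
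Let $\xi$ be exponential with mean one, and let $a>0$. Inequality (3) with $\lambda=(t/a)\chi$ gives
$$\frac1k\sum_i\Pr[e_i\notin W(t\mu)]\ge\frac at\big(\Pr[a\xi\le t]-\Pr[Y\le t]\big)+\frac ak\,r'(t).$$
Integrate over $t>0$, using $\mathbb E\ln\xi=-\gamma$. We get $T^{(1)}_{\rm avg}\ge a(\mathbb E\ln Y-\ln a+\gamma+1)$. Now take $a=\exp(\gamma+\mathbb E\ln Y)$. ∎

At a fixed rate $0<\rho<1$, the second bound in (1) is $(1+o(1))\mathbb EY$. To compare the two bounds, let $y(x)=nL(\rho x)/\mathbb EY$. Both $y$ and $L$ have integral one and vanish at $0$. The ratio $y'/L'$ is strictly decreasing, so $y/L$ is too. Thus $y-L$ changes sign once, from positive to negative. Since $1/y$ is strictly decreasing,
$$\gamma+\mathbb E\ln Y-\ln\mathbb EY=\int_0^1\ln\frac yL\ge\int_0^1\frac{y-L}y>0 .$$
So Proposition 4 has a strictly larger leading constant than (1) at every such rate. At rate $0.9$, the constant rises from about $0.827$ to about $0.916$.

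## 7. What remains open

The exact one-symbol constant is still unknown. Theorem A places it in $(\pi/4,\,c_{\rm LT}]$, and it is natural to ask whether LT codes attain it. For requests of $m\ge3$ symbols, Theorem D gives lower bounds, but I do not have matching constructions.
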